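\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{examp}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\CB}{\mathcal{V}^{\dagger}_{\vec\lambda,\ell}}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Parbun}{Parbun}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
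\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}

\title{Quantum Saturation for Spin Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A space of genus zero conformal blocks can be non-zero only if its weights lie in the multiplicative eigenvalue polytope. The converse holds after scaling the weights and the level, and Belkale showed that no scaling is needed for special linear groups. We prove such a quantum saturation theorem for $\Spin(2r)$ and at most four weights whose sum is in the root lattice. It holds at every odd level, and at every even level if exactly two of the weights are spinorial. No regularity is assumed. For fusion coefficients only one case remains, and there saturation is false. As a consequence, the polytope decides non-vanishing at all levels but at most one. The limit of high level is the saturation theorem for tensor products in type $D$. The proof studies Pfaffian theta functions on a Latt\`es cover of the line, using isomonodromic deformations of difference equations.
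\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simple, simply connected complex group. Dominant integral weights $\lambda_1,\dots,\lambda_n$ of level $\ell$, placed at distinct points of $\mathbb{P}^1$, determine a space of conformal blocks $\CB$. For $n=3$ its dimension is a fusion coefficient, and for large $\ell$ it is the space of invariants in $V_{\lambda_1}\otimes\dots\otimes V_{\lambda_n}$. The Verlinde formula gives the dimension as a sum with cancellation, so it does not readily say when the space is non-zero.

Up to scaling, the answer is given by the \emph{multiplicative polytope} $\Delta_n(G)$. This is the set of $n$-tuples of conjugacy classes of the compact form of $G$ whose product contains the identity. The point $\vec\lambda/\ell$ lies in $\Delta_n(G)$ exactly when the conformal blocks for $(m\vec\lambda,m\ell)$ are non-zero for some $m\geq1$. Schuster \cite{Sch} showed that on a regular facet of the polytope, conformal blocks factor into conformal blocks for groups of smaller rank. Our subject is the \emph{quantum saturation problem}, which concerns the whole polytope: when can one take $m=1$?

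Call a weight of $\Spin(N)$ \emph{spinorial} if it is not a weight of $\mathrm{SO}(N)$. We work with four weights; fusion coefficients are the case $\lambda_4=0$.

\begin{thm}\label{MainD}
Let $G=\Spin(2r)$ with $r\geq3$, and let $\lambda_1,\dots,\lambda_4$ be dominant integral weights of level $\ell$ whose sum is in the root lattice. Assume that $\ell$ is odd, or that exactly two of the weights are spinorial. Then
\[
\CB\neq0\quad\Longleftrightarrow\quad \vec\lambda/\ell\in\Delta_4(G).
\]
\end{thm}

For three weights, the only case left out is that of even level and no spinorial weight. In that case the statement is false for every $r\geq4$ (Example \ref{ExEven}). Genus zero conformal blocks grow with the level, and $\Delta_4(G)$ is convex and contains $0$. Hence a failure can occur at one level only.

\begin{cor}\label{Threshold}
Let $\lambda_1,\dots,\lambda_4$ be dominant integral weights of $\Spin(2r)$ with sum in the root lattice. Suppose that $\vec\lambda/\ell\in\Delta_4(G)$ for some positive integer $\ell$, and let $\ell_0$ be the least one. Then the least level at which $\CB\neq0$ is $\ell_0$ or $\ell_0+1$. It is $\ell_0$ if $\ell_0$ is odd or exactly two weights are spinorial.
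\end{cor}

The proof also applies to odd spin groups, with the coroot lattice in place of the root lattice. Write $|\lambda|$ for the sum of the coordinates of $\lambda$.

\begin{thm}\label{MainB}
Let $G=\Spin(2r+1)$ with $r\geq2$, let $\ell$ be odd, and let $\lambda_1,\dots,\lambda_4$ be non-spinorial dominant weights of level $\ell$ with $\sum|\lambda_i|$ even. Then $\CB\neq0$ if and only if $\vec\lambda/\ell\in\Delta_4(G)$.
\end{thm}

We do not treat five or more points or the exceptional groups, and we do not classify the failures at even level.

\subsection{Saturation and the multiplicative polytope}

The inequalities defining $\Delta_n(G)$ were found for special linear groups by Agnihotri and Woodward \cite{AW} and by Belkale \cite{Bel01}, and in general by Teleman and Woodward \cite{TW}. Belkale and Kumar \cite{BK16} determined the irredundant ones. Under the hypotheses of our theorems, these inequalities decide non-vanishing at the given level.

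For tensor products, saturation in type $A$ is the theorem of Knutson and Tao \cite{KT}. Kapovich and Millson found saturation factors for all groups \cite{KM08}, and conjectured that none is needed in the simply laced types \cite{KM06}. The factor two was obtained for various classical groups in \cite{BK10,Sam,HS}, and Min \cite{Min} proved saturation for the Newell--Littlewood numbers. The conjecture for $\Spin(2r)$ was recently proved in \cite{OAI}, by means of a path model.

For conformal blocks, Belkale \cite{Bel08} proved saturation in type $A$. Theorem \ref{MainD} is related to \cite{OAI} as his theorem is to \cite{KT}. We do not use \cite{OAI}, and taking $\ell$ large and odd gives a new proof of its main result.

\subsection{Outline of proof of the main theorem}

We view conformal blocks as sections of a line bundle $\cL_{\vec w}$ on the stack of parabolic bundles on $X=\mathbb{P}^1$. We pull an orthogonal bundle back along a cover $C\to X$ of degree $\ell$, and spread each weight over the sheets as Hecke modifications. The result is a bundle $\cE$ on $C$ with a quadratic form valued in $K_C$, whose Pfaffian line is $\cL_{\vec w}$. If $H=H^0(C,\cE)$ vanishes for the general bundle, the Pfaffian is a non-zero conformal block. Constructing invariants from cohomology in this way, and studying their vanishing by deforming a general object, goes back to Faltings \cite{Fal}, Schofield \cite{Scho}, Derksen and Weyman \cite{DW} and Belkale \cite{Bel08}.

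For Pfaffians, first order deformations give too little. We therefore take $C\to X$ to be a Latt\`es map \cite{Mil}, whose sheets are permuted cyclically by a translation of an elliptic curve. The descent of $\cE$ to $X$ becomes a difference equation with trivial monodromy. We show that its monodromy remains trivial when it is perturbed by any element of $\bigwedge^2H$. As a result, the pairings between sections on different sheets have a leading term of rank one.

We do not show that $H=0$. If no section in $H$ spans an isotropic subspace, we build a conformal block from these leading terms. If some section does, we construct a destabilizing isotropic subbundle.

\subsection{Outline of the paper}

Section \ref{Prelim} lists the results that we quote. Section \ref{Cover} constructs $\cE$. Section \ref{Iso} studies the deformations and constructs the conformal block. Section \ref{Concl} treats isotropic sections, completes the proof, and gives examples.

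\subsection{Notation and conventions}

We write $G=\Spin(N)$ with $N=2r$ or $2r+1$. Weights are written in the standard coordinates $\lambda=(\lambda^1,\dots,\lambda^r)$, with $\lambda^{-a}=-\lambda^a$. The standard inner product identifies weights with points of the Cartan subalgebra. A dominant weight has level $\ell$ if $\lambda^1+\lambda^2\leq\ell$. The symmetric form on an orthogonal space is written $(\,,)$. A \emph{hyperbolic basis} consists of vectors $e_{\pm1},\dots,e_{\pm r}$, together with $e_0$ if $N$ is odd, such that $(e_a,e_b)=\delta_{a,-b}$.

\section{Preliminaries on the multiplicative polytope and conformal blocks}\label{Prelim}

Let $p_1,\dots,p_4$ be distinct points of $X=\mathbb{P}^1$. The dimension of $\CB$ does not depend on them. Let $\Parbun_G$ be the smooth irreducible stack of $G$-bundles with full flags at the $p_i$. A point of it gives an orthogonal bundle $\cV$ of rank $N$ with a full isotropic flag at each $p_i$.

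\subsection{Generalized theta functions}

The weight data $\vec w=(\vec\lambda,\ell)$ define a line bundle $\cL_{\vec w}=\cL^\ell\otimes\bigotimes_i\cL_{\lambda_i}$. Here $\cL_{\lambda_i}$ is the Borel--Weil bundle on the flag at $p_i$.

\begin{thm}[\cite{LS}]\label{LSthm}
Let $N\geq5$. The Picard group of $\Parbun_G$ is torsion free, the inverse determinant of cohomology of $\cV$ is $\cL^2$, and $H^0(\Parbun_G,\cL_{\vec w})\cong\CB$.
\end{thm}

\begin{thm}[{\cite{Mum}, \cite[\S7]{LS}}]\label{Skew}
Consider a family of vector bundles on a smooth projective curve $C$, with a non-degenerate symmetric form valued in $K_C$. Locally on the base, its cohomology is computed by a skew-symmetric matrix. In particular the parity of $h^0$ is locally constant, and over a discrete valuation ring the torsion of $H^1$ has even length.
\end{thm}

\subsection{Semistability}

A \emph{frame} of $\cV$ at $x\in X$ is a hyperbolic basis over $\widehat{\cO}_{X,x}$. If $x=p_i$, we require that $e_1,\dots,e_a$ span the $a$-th step of the flag for each $a$. By the Bruhat decomposition, any given chain of isotropic subbundles is spanned near $x$ by vectors of a suitable frame.

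\begin{thm}[\cite{TW}, \cite{BK16}]\label{Semistable}
The point $\vec\lambda/\ell$ lies in $\Delta_4(G)$ if and only if some positive power of $\cL_{\vec w}$ has a non-zero section, and if and only if the general parabolic bundle is semistable.
\end{thm}

Let $\mathcal U\subset\cV$ be an isotropic subbundle, spanned by $\{e_a: a\in I_i\}$ in a frame at $p_i$. If the parabolic bundle is semistable, then
\begin{equation}\label{SSineq}
\ell\deg\mathcal U+\sum_i\sum_{a\in I_i}\lambda_i^a\leq0 .
\end{equation}

\section{Orthogonal bundles on a Latt\`es cover}\label{Cover}

In this section we attach a bundle $\cE$ to each parabolic bundle, and show that a certain difference equation can be solved without creating poles. The weights satisfy the hypotheses of Theorem \ref{MainD} or Theorem \ref{MainB}.

\subsection{The cover}

Let $Y$ be an elliptic curve over $\Qb$, with invariant differential $\omega$. Let $\tau$ be a translation of order $\ell$, and let $\iota=-1$. Put
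\[
C=Y/\spn{\iota},\qquad X=Y/\spn{\tau,\iota}.
\]
Both curves are rational, and $\pi:C\to X$ has degree $\ell$. We take $p_1,\dots,p_4$ to be the branch points of $Y/\spn{\tau}\to X$.

The preimage of $p_i$ in $Y$ is one $\tau$-orbit. We view it as the vertices of an $\ell$-gon, on which $\iota$ acts as a reflection. Thus $\pi^{-1}(p_i)$ is the set of vertices of a path. The ramification index $e(c)$ of a vertex $c$ is $2$, unless $c$ is the image of a fixed point of $\iota$. In that case $e(c)=1$ and $c$ is an end of the path. If $\ell$ is odd, each path has one unramified vertex. If $\ell$ is even, two of the paths have two and the others have none; we then place the spinorial weights at the former.

\subsection{Spreading the weights}

For a weight $\lambda$ of level $\ell$, define a list of $\ell$ vectors $\mu$ as follows. The coordinate $\mu^a$ equals $\frac12\operatorname{sign}(\lambda^a)$ in the last $2|\lambda^a|$ places, and $0$ before. There is one exception: if $\lambda^1>\ell/2$, then $\mu^1$ equals $\frac12$ in the last $2(\ell-\lambda^1)$ places, and $1$ before. These vectors lie in the fundamental alcove, and their sum is $\lambda$.

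The lengths of the final segments are all odd if $\lambda$ is spinorial, and all even otherwise. So we can orient the path $\pi^{-1}(p_i)$ and distribute the list for $\lambda_i$ along it, in such a way that each vertex $c$ receives $e(c)$ equal entries $\mu(c)$. If $\lambda_i$ is spinorial, the last vertex is unramified.

The number of spinorial weights is even. Hence there is a rational $1$-form $\vartheta$ on $C$, defined over $\Qb$, which has odd order exactly at the last vertices of their paths. Put $\mu^{-a}=-\mu^a$, put $\mu^0=0$ if $N$ is odd, and put $\mu=0$ outside the four fibres. The following properties hold.
\begin{enumerate}
\item[(P1)] On each path, $\mu^a$ equals an integer on an initial segment and then changes once, by $\pm\frac12$. Either segment may be empty.
\item[(P2)] $0\leq\mu^a\pm\mu^b\leq1$ for $0<a<b$. If $N$ is odd, also $0\leq\mu^a\leq1$ for $a>0$.
\item[(P3)] $e(c)\mu^a(c)+\frac12\ord_c\vartheta$ is an integer for all $a$ and $c$.
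\end{enumerate}

\begin{defin}
Let $\cV$ be an orthogonal bundle on $X$ with flags, and let $V$ be its generic fibre. The bundle $\cE$ on $C$ has generic fibre $V\otimes_{\CC(X)}\CC(C)$. In a frame at $\pi(c)$, a section $\sum y_ae_a$ is regular at $c$ if
\[
\ord_cy_a\geq-e(c)\mu^a(c)-\tfrac12\ord_c\vartheta\qquad\text{for all }a .
\]
\end{defin}

By (P2), the root subgroups of the Iwahori group preserve this lattice, so it does not depend on the frame. The form $(\,,)\vartheta$ is a non-degenerate symmetric form on $\cE$ with values in $K_C$. For a subspace $U\subset V$, let $\cE_U\subset\cE$ be the corresponding subbundle. We put
\[
H=H^0(C,\cE),\qquad h=\dim H .
\]

\begin{prop}\label{Basic}
\begin{enumerate}
\item If $U$ is the generic fibre of an isotropic subbundle $\mathcal U$, then $\chi(\cE_U)$ is the left side of \eqref{SSineq}.
\item The number $h$ is even at every point of $\Parbun_G$.
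\item Let $\cH$ be the direct image of the universal $\cE$ on $\Parbun_G$. Away from codimension two, $\cH$ is locally free and $\cL_{\vec w}\cong\det\cH^\vee\otimes\cO(Z)$ for an effective divisor $Z$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $\frac12\deg K_C=-1$ and $\sum_{\pi(c)=p_i}e(c)\mu(c)=\lambda_i$. This gives (1).

For (2), take the trivial bundle with four equal flags, and put $\nu=\sum\lambda_i$. Then $\cE=\bigoplus_a\cO(\nu^a-1)$, with $\nu^0=0$. So $h=\sum_{a>0}|\nu^a|$, which is even by hypothesis. Now apply Theorem \ref{Skew}.

For (3), choose a line bundle $M$ on $C$ with $\pi^*\cV\otimes M\subset\cE$. The inverse determinant of cohomology of this subsheaf is that of $\cV\otimes\pi_*M$, namely $\cL^{2\ell}$. The part of the quotient lying over $p_i$ is associated with a representation of the Iwahori group. In it, the multiplicity of the weight of $e_a$ exceeds that of the weight of $e_{-a}$ by $2\lambda_i^a$. Hence the inverse determinant of cohomology of $\cE$ is $\cL_{\vec w}^2$.

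Away from codimension two, the first direct image of $\cE$ is an extension of $\cH^\vee$ by a torsion sheaf. By Theorem \ref{Skew}, the divisor of this torsion sheaf has the form $2Z$. So $\cL_{\vec w}^2\cong(\det\cH^\vee\otimes\cO(Z))^2$, and the Picard group has no torsion.
\end{proof}

\subsection{Primitives}

Let $K=\CC(Y)$ and $k=K^\tau$. Tensor products with $K$ are taken over $\CC(X)$. For a vector $y$ with coefficients in $K$, write
\[
y_j=(\tau^j)^*y,\qquad \Tr y=y_0+\dots+y_{\ell-1}.
\]
We call $y$ \emph{even} or \emph{odd} according to the action of $\iota$. The even vectors are those with coefficients in $\CC(C)$. Write the pullback of $\vartheta$ as $g\omega$, so that $g\in K$ is odd.

Fix a chain of isotropic subspaces of $V$, together with their orthogonals. Let $W$ be the space of homomorphisms between two subquotients of this chain. We also allow $W$ to be one of
\[
\fg=\mathfrak{so}(V),\qquad\fp,\qquad\fg/\fp\subset\Hom(U,V/U),\qquad\Sym^2U^\vee\subset\Hom(U,V/U^\perp),
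\]
where $U$ is an isotropic member of the chain and $\fp\subset\fg$ is its stabilizer.

An element of $W\otimes\CC(C)$ is \emph{regular} at $c$ if it respects the lattices induced by $\cE$. The elements of $W$ that are regular above an open subset of $X$ form a vector bundle on $X$, whose cohomology we write as $H^i(X,W)$. We represent classes in $H^1(X,W)$ by adeles $(\eta_x)$, where $\eta_x$ lies in the completion $W_x$.

In a frame adapted to the chain, $W_x$ is a direct sum of lines, on each of which regularity reads $\ord_c\geq-e(c)\nu(c)$ with $\nu=\mu^a-\mu^b$. In particular, the natural exact sequences of such spaces give exact sequences of bundles on $X$.

A \emph{Higgs field} in $W$ is an odd $f\in W\otimes K$ such that $f\omega$ is a regular $W$-valued $1$-form on $C$. An example is $g\,a\wedge b$ for $a,b\in H$. A \emph{primitive} of $f$ is an element $\psi\in W\otimes K$ with
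\begin{equation}\label{Prim}
\psi_1-\psi_0=\tfrac12(f_0+f_1).
\end{equation}

\begin{lemma}\label{Primitive}
A Higgs field $f$ with $\Tr f=0$ has an even primitive $\psi$. There is an adele $(\eta_x)$ of $W$ such that $\psi-\eta_x$ is regular above $x$ for every $x$.
\end{lemma}

\begin{proof}
A primitive exists by the additive form of Hilbert's Theorem 90. Since $f$ is odd, $\iota$ preserves the set of primitives, so we can average. The same averaging works above a point $x$, and two even local primitives differ by an element of $W_x$. So it suffices to find one regular local primitive. This is immediate if $x$ is not one of the $p_i$.

At $p_i$ we may treat each line of $W_x$ separately. At every vertex of the $\ell$-gon use the formal coordinate $u$ with $du=\omega$. Regularity of $\psi$ means $\ord_u\psi\geq-2\nu$, and $f$ satisfies the same bound. Let $f^{(m)}$ be the coefficient of $u^m$ in $f$, viewed as a function on the $\ell$-gon. It has total sum zero and is supported on $I_m=\{2\nu\geq-m\}$. The reflection multiplies it by $(-1)^{m+1}$.

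We claim that $f^{(m)}$ has sum zero on each connected component of $I_m$. By (P1), the path has three consecutive segments, possibly empty, on which $\nu$ is constant. The outer values are integers, and the middle value differs from each of them by $\frac12$. If $m$ is even, the image of $I_m$ in the path is therefore a union of end segments. Each component of $I_m$ is then preserved by the reflection, which reverses the sign of $f^{(m)}$. If $m$ is odd, the image of $I_m$ is an interval. Then $I_m$ is connected, or consists of two mirror arcs on which $f^{(m)}$ has equal sums. This proves the claim.

If $I_m$ is the whole polygon, take any solution of \eqref{Prim} for $\psi^{(m)}$. Otherwise, at the vertex $j$ of an arc of $I_m$, let $\psi^{(m)}$ be $\frac12f^{(m)}(j)$ plus the sum of $f^{(m)}$ over the earlier vertices of that arc. Put $\psi^{(m)}=0$ outside $I_m$. By the claim, this solves \eqref{Prim}.
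\end{proof}

\section{Beginning of the proof of the saturation theorem: Isomonodromic deformations}\label{Iso}

To allow an induction on $N$, we now take any $N\geq0$ and any functions $\mu^a$ satisfying (P1)--(P3). Let $\mathfrak M$ be the smooth stack over $\Qb$ of rank $N$ orthogonal bundles on $X$ with full isotropic flags at the $p_i$. A complex point of $\mathfrak M$ is \emph{general} if it lies over the generic point of a component. From now on $\cV$ is general.

\subsection{Deformations of a general bundle}

A derivation of $\CC$ extends to a derivation of $K$ that kills $\Qb(Y)$. The extension commutes with $\tau$ and $\iota$, and it kills $g$. A \emph{derivation} of a $\CC(X)$-vector space is an additive operator satisfying the Leibniz rule with respect to such an extension. For $V$ we also require the Leibniz rule for the form.

Let $\partial$ be a derivation of $V$. Let $\partial_x$ be the derivation of $V_x$ that acts in the same way on scalars and kills a chosen frame. Then $\partial_x$ preserves $\cE$ above $x$, and the adele $(\partial-\partial_x)$ represents the Kodaira--Spencer class. Since $\cV$ is general, every first order deformation of it is induced by a derivation of $\CC$. Therefore:
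\begin{equation}\label{KS}
\parbox{0.84\textwidth}{for each adele $(\eta_x)$ of $\fg$ there is a derivation $\partial$ of $V$ such that $\partial-\eta_x$ preserves $\cE$ above $x$, for all $x$.}
\end{equation}

\begin{lemma}\label{TraceZero}
For $a,b\in H$ we have $\Tr(g\,a\otimes b)=\Tr(g\,b\otimes a)$.
\end{lemma}

\begin{proof}
In the notation of \eqref{KS}, $\partial a-\eta_xa$ is regular above $x$. The residue theorem for $(\partial a,b)\vartheta$ shows that the residues of the forms $(\eta_xa,b)\vartheta$ have sum zero. Thus $\Tr(g\,a\wedge b)$ pairs to zero with every adele of $\fg$.
\end{proof}

Let $U$ be a $\CC(X)$-vector space. The \emph{monodromy} of $f\in\End(U)\otimes K$ is
\[
M(f)=(1-f_{\ell-1})\cdots(1-f_1)(1-f_0).
\]

\begin{lemma}\label{Arc}
Let $\partial$ be a derivation of $U$, and let $\cN\subset\End(U)\otimes K$ be a finite dimensional complex subspace with $\cN\cdot\cN=0$. Let $f\in\cN$ have a primitive $\psi$, and suppose that $\nabla=\partial-\psi$ satisfies $[\nabla,\cN]\subset\cN$. Then there is a series $F=sf+\cdots$ in $s\cN[[s]]$ with $M(F)=1$.
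\end{lemma}

\begin{proof}
The operator $R=e^{s\partial}e^{-s\nabla}$ is $K[[s]]$-linear. Put $\varphi=e^{s\nabla}fe^{-s\nabla}\in\cN[[s]]$. We have $dR/ds=\Psi R$, where $\Psi=e^{s\partial}\psi e^{-s\partial}$ is a primitive of $R\varphi R^{-1}$. So $Q=R_1^{-1}R_0$ satisfies
\[
\frac{dQ}{ds}=-R_1^{-1}(\Psi_1-\Psi_0)R_0=-\tfrac12(\varphi_1Q+Q\varphi_0),\qquad Q|_{s=0}=1 .
\]
Put $F=\int_0^s\varphi$. Since $\cN\cdot\cN=0$, the solution is $Q=(1-\frac12F_1)(1-\frac12F_0)$. The product $Q_{\ell-1}\cdots Q_0=R_\ell^{-1}R_0$ equals $1$, and it is conjugate to $M(F)$.
\end{proof}

\begin{prop}\label{Monodromy}
For all $a,b\in H$ we have $M(g\,a\wedge b)=1$.
\end{prop}

\begin{proof}
Let $\cN\subset\fg\otimes K$ be spanned by the fields $g\,a\wedge b$. Since $H^0(C,K_C)=0$, we have $(a,b)=0$ for all $a,b\in H$. So $\cN\cdot\cN=0$.

Let $f\in\cN$. By Lemmas \ref{TraceZero} and \ref{Primitive} and by \eqref{KS}, there are a primitive $\psi$ and a derivation $\partial$ such that $\partial-\psi$ preserves $\cE$. It then preserves $H$ and $\cN$. By Lemma \ref{Arc}, the closed set $\{M=1\}\subset\cN$ contains a formal arc through $0$ in every direction. So the lowest homogeneous part of any equation for this set is zero, and the set is all of $\cN$.
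\end{proof}

\subsection{Gram series}

The \emph{span} $\spn a$ of an even vector $a$ is the smallest $\CC(X)$-subspace whose extension to $K$ contains $a$. That extension is spanned by the $a_j$. Put $\rk a=\dim\spn a$. This is also the dimension of the $k$-subspace of $K$ spanned by the coordinates of $a$.

Let $K((S))$ be the division ring of skew Laurent series with $Sy=y_{-1}S$, and let $v$ be its $S$-adic valuation. For vectors $a,b$ that can be paired, define
\[
A(a,b)=\sum_{j\geq1}g\,(a_0,b_{-j})\,S^j .
\]
Suppose that $f$ is the operator $y\mapsto g\sum_\alpha a^\alpha(t^\alpha,y)$, and let $\mathbf A$ be the matrix $(A(t^\alpha,a^\beta))$. Expanding $\mathbf A-\mathbf A^2+\cdots$ gives
\begin{equation}\label{Resolvent}
\bigl(1-(1+\mathbf A)^{-1}\bigr)_{\alpha\beta}=\sum_{m\geq1}g\,\bigl(t^\alpha_0,\,(1-f_{-1})\cdots(1-f_{1-m})\,a^\beta_{-m}\bigr)\,S^m .
\end{equation}
If $M(f)=1$, the coefficients on the right are periodic in $m$.

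\begin{prop}\label{RankOne}
For $a\in H$ put $d(a)=\frac12v(A(a,a))$, which may be infinite. For all $a,b\in H$, the matrix of $A$ on the pair $a,b$ is singular over $K((S))$, and
\[
v(A(a,b))=d(a)+d(b).
\]
\end{prop}

\begin{proof}
Apply \eqref{Resolvent} to $sf$, where $f=g\,a\wedge b$ and $s$ is a variable. By Proposition \ref{Monodromy}, the coefficients of $(1+s\mathbf A)^{-1}$ have bounded degree in $s$. Hence
\[
\mathbf A=\begin{pmatrix}A(b,a)&A(b,b)\\-A(a,a)&-A(a,b)\end{pmatrix}
\]
is nilpotent. Its rows are therefore dependent, which gives
\[
v(A(a,a))+v(A(b,b))=v(A(a,b))+v(A(b,a)).
\]
Finally, applying $\iota$ and then a translation shows that $(a_0,b_{-j})=0$ if and only if $(b_0,a_{-j})=0$.
\end{proof}

Let $H_0=\{a\in H:d(a)=\infty\}$ be the set of sections with isotropic span. By the proposition it is the radical of $A$. So it is a linear subspace, and $\spn a\perp\spn b$ for all $a\in H_0$ and $b\in H$. Put $h_0=\dim H_0$. The sets $\{d\geq\text{const}\}$ form a finite filtration of $H$ by subspaces.

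We will need a second consequence of \eqref{Resolvent}. It is a difference analogue of the finiteness of the Wronski map \cite{EH}.

\begin{lemma}\label{Finite}
In Lemma \ref{Arc}, suppose that $\cN=g\,a\otimes T$. Here $a\in U\otimes K$ is even, and $T\subset U^\vee\otimes K$ is a finite dimensional complex subspace with $(t,a)=0$ for all $t\in T$. If $f=g\,a\otimes t$, then $t$ vanishes on $\spn a$.
\end{lemma}

\begin{proof}
Let $\overline T$ be the space of restrictions to $\spn a$ of elements of $T$. The operators $f_j$, for $f\in\cN$, preserve $\spn a\otimes K$. So by Lemma \ref{Arc} it suffices to show that $\{t\in\overline T:M(g\,a\otimes t)=1\}$ is finite.

If it is not, it has a $\CC((s))$-point $t$ with a pole. Consider the $s$-adic valuation on the ring $K[[S]][[s]][1/s]$. The map $t\mapsto A(t,a)$ is injective on $\overline T$, so $1+A(t,a)$ has negative valuation. By \eqref{Resolvent} and periodicity, its inverse lies in the same ring, and hence has positive valuation. This is impossible, because the coefficient of $S^0$ in the inverse is $1$.
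\end{proof}

\subsection{Construction of a conformal block}

\begin{prop}\label{Section}
In the setting of Section \ref{Cover}, suppose that $H_0=0$ at the general point of $\Parbun_G$. Then $\CB\neq0$.
\end{prop}

\begin{proof}
By Proposition \ref{Basic}, it suffices to find a non-zero section of $\det\cH^\vee$ away from codimension two. The functions $(a_0,b_{-j})$ are regular outside a fixed finite subset of $Y$. Fix a point $z\in Y(\Qb)$ outside this set, and a local parameter at $z$. Each Taylor coefficient of $(a_0,b_{-j})$ at $z$ is a regular bilinear form on $\cH$. Call these the \emph{Taylor forms}.

Work over the function field of a smooth chart, and let $H'$ be a subspace of $H$ of dimension at least two. We claim that there are a hyperplane $H_1\subset H'$ and a Taylor form that vanishes on $H_1\times H_1$ but not on $H'\times H_1$. Let $\delta$ be the minimum of $d$ on $H'$, and let $H'_+$ be the subspace where $d>\delta$.

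Suppose first that $H'_+$ is a hyperplane. Take $H_1=H'_+$, and let $\delta'<\infty$ be the minimum of $d$ on it. By Proposition \ref{RankOne}, the pairing $(a_0,b_{-\delta-\delta'})$ vanishes on $H_1\times H_1$ but not on $H'\times H_1$. One of its Taylor coefficients has the same property.

Now suppose that $H'_+$ has codimension at least two, and put $\beta(a,b)=(a_0,b_{-2\delta})$ on $H'$. A singular matrix over $K((S))$ has a singular leading coefficient. So Proposition \ref{RankOne} gives the polynomial identity
\[
\beta(a,b)\beta(b,a)=\beta(a,a)\beta(b,b).
\]
By unique factorization, $\beta(a,b)=x(a)y(b)$ for linear maps $x,y$ with values in rational functions on $Y$. Both have kernel $H'_+$. Scale $x$ so that it is regular and non-zero at $z$, and let $H_1$ be the kernel of its value at $z$. Then $y\neq0$ on $H_1$. The lowest Taylor coefficient of $\beta$ that is non-zero on $H'\times H_1$ vanishes on $H_1\times H_1$. This proves the claim.

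The Taylor form in the claim induces a non-zero pairing of lines $H'/H_1\times H_1/H''$, for a hyperplane $H''\subset H_1$. Start with $H'=H$ and repeat with $H''$. Since $h$ is even, we obtain a full flag in $H$ whose graded pieces are paired. If we always take the lowest suitable Taylor coefficient, the construction involves no choices, so it descends to the stack.

Away from codimension two the flag extends to a flag of subbundles of $\cH$. There the pairings are regular, because the Taylor forms are. Their product is the required section. For $h=0$ it is the empty product.
\end{proof}

\section{Conclusion of the proof of the saturation theorem}\label{Concl}

It remains to show that isotropic sections force instability. We keep the setting of Section \ref{Iso}, and prove the following statement.

\begin{prop}\label{Unstable}
Let $\cV$ be general. There is an isotropic subspace $U^*\subset V$, possibly zero, such that
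\[
\chi(\cE_{U^*})\geq\begin{cases}h_0&\text{if }H\neq H_0,\\ h-1&\text{if }H=H_0.\end{cases}
\]
\end{prop}

\subsection{Subspaces spanned by isotropic sections}

Let $U$ be a sum of spans of elements of $H_0$. It is isotropic, and $H\subset H^0(\cE_{U^\perp})$. Let $\fp$ be its stabilizer, and put
\[
\Sigma=H^0(X,\fg/\fp),\qquad\Xi=H^0(C,\cE/\cE_U),\qquad T=H^0(C,\cE/\cE_{U^\perp}).
\]
The elements of $T$ are functionals on $U\otimes K$, and $T$ is Serre dual to $H^1(\cE_U)$. The connecting map $\Xi\to T^*$ is surjective, because $H\to T$ is zero. Its kernel is the image of $H$.

Each $\eta\in\Sigma$ gives a skew form $\sigma_\eta(u,u')=(\eta u,u')$ on $U$. For $a\in H^0(\cE_U)$ we have $\eta a\in\Xi$, and its image in $T$ is $\sigma_\eta a=\sigma_\eta(a,\cdot)$. For $t\in T$ we have $(t,a)=0$, since $H^0(K_C)=0$, and $g\,a\otimes t$ is a Higgs field in $\End U$. Put
\[
T_a=\{t\in T:\Tr(g\,a\otimes t)=0\}.
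\]

\begin{lemma}\label{Petri}
\begin{enumerate}
\item $H^1(X,\fg/\fp)=0$.
\item For $a\in H^0(\cE_U)$, the annihilator of $T_a$ in $\Xi$ is $\Sigma a+H$.
\item If $U=\spn a$, then $H^0(X,\Sym^2U^\vee)=0$. In particular, if $\eta\in\Sigma$ and $\sigma_\eta=0$, then $\eta a$ has isotropic span in $U^\perp/U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any derivation $\partial$ of $V$ can be changed by an element of $\fg$ so that it preserves $U$. If we use frames adapted to $U$, it then defines a class $\kappa(\partial)\in H^1(X,\fp)$. By \eqref{KS} these classes map onto $H^1(X,\fg)$. This proves (1), and shows that $H^1(X,\fp)$ is spanned by the $\kappa(\partial)$ and the image of $\Sigma$.

The class $\kappa(\partial)a\in H^1(\cE_U)$ is zero, since it is the coboundary of $\partial a$. So $H^1(X,\fp)\,a$ is the image of $\Sigma a$ in $T^*$. Since $\fp\to\End U$ is onto, the annihilator of $H^1(X,\fp)\,a$ is $T_a$. This proves (2).

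For (3), use the exact sequence
\[
0\to\fg/\fp\to\Hom(U,V/U)\to\Sym^2U^\vee\to0 .
\]
By (1), a section $q$ of $\Sym^2U^\vee$ lifts to a section $\theta$ of $\Hom(U,V/U)$. The image of $\theta a$ in $T^*$ lies in $H^1(X,\End U)\,a$, so it annihilates $T_a$. By (2), $(\theta-\eta)a$ lies in the image of $H$ for some $\eta\in\Sigma$. It is therefore orthogonal to $U$. Since $a$ spans $U$, the map $\theta-\eta$ takes values in $U^\perp/U$, and so $q=0$. For the last assertion take $q(u,u')=(\eta u,\eta u')$.
\end{proof}

The spaces $H$ form a vector bundle over a dense open part of $\mathfrak M$. The \emph{codimension} of $a\in H$ is the codimension, in the total space of this bundle, of the $\Qb$-closure of $(\cV,a)$. Choose a finitely generated extension $\CC_0$ of $\Qb$ over which $\cV$ is defined. A tuple of elements of $H_0$ is \emph{general} if its coordinates, in a basis defined over $\CC_0$, are algebraically independent over $\CC_0$.

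\begin{lemma}\label{Rank}
Let $a,b\in H_0$ and $U=\spn a+\spn b$. Let $T'\subset T_b$ be a subspace whose elements vanish on $\spn b$. If $\dim T'$ exceeds the codimension of $a$, then $\rk b<\rk a$.
\end{lemma}

\begin{proof}
For $t\in T'$, the Higgs field $g\,b\otimes t$ lies in $W=\Hom(U/\spn b,\spn b)$ and has trace zero. Choose $\psi_t$ and $(\eta_{t,x})$ as in Lemma \ref{Primitive}, linearly in $t$. Using an adapted frame, extend $1+\eta_{t,x}$ to an isometry of $V_x$. Modify $\cV$ and its flags by these isometries. This gives an algebraic family of bundles parametrized by $T'$.

Since $W\cdot W=0$, the modification replaces $\cE_U$ by $(1+\psi_t)\cE_U$. So the family carries the sections $a+\psi_ta$. On the closure of $(\cV,a)$ the rank is at most $\rk a$. By the hypothesis on dimensions, the closed set
\[
\{t\in T':\rk(a+\psi_ta)\leq\rk a\}
\]
has positive dimension. It therefore has a $\CC((s))$-point with a pole. Let $t\neq0$ be the leading coefficient of this point; it does not vanish on $\spn a$.

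At this point the coordinates of the section span a $k((s))$-space of dimension at most $\rk a$. Let $P\subset K$ be its limit at $s=0$, so that $\dim_kP\leq\rk a$. The space $P$ contains the coordinates of $a$ modulo $\spn b$, and the coordinates of $\psi_ta$.

Consider the pairs $(y,\Psi)$, where $y$ is in the $k$-span of the coordinates of $b$, and $\Psi\in\spn t\otimes K$ solves \eqref{Prim} for $f=gyt$. They form a $k$-space of dimension $\rk b+\rk t$, and $(y,\Psi)\mapsto(\Psi,a)$ maps it to $P$. It suffices to show that the kernel of this map has dimension less than $\rk t$.

For a pair in the kernel, put $\Phi=\Psi-\frac12gyt$. Then $(\Phi,a)=0$ and $\Phi_1-\Phi_0=gyt$. Let $j\geq1$ be minimal with $(t_0,a_j)\neq0$. We have
\[
0=(\Phi_j,a_j)=(\Phi_0,a_j)+gy\,(t_0,a_j).
\]
So $y$ is a fixed $K$-linear function of $\Phi$, and $\Phi_1=L\Phi_0$ for a fixed $K$-linear map $L$. Solutions of such a system that are independent over $k$ are independent over $K$: apply $L$ and $\tau^*$ to a shortest relation with one coefficient equal to $1$, and subtract. All our solutions lie in the hyperplane $(\Phi,a)=0$ of $\spn t\otimes K$, which gives the bound.
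\end{proof}

\begin{lemma}\label{Realize}
Suppose that $U=\spn a$ for a general $a\in H_0$, or that $H=H_0$ and $U=\spn a+\spn b$ for a general pair $a,b$.
\begin{enumerate}
\item Let $f$ be a Higgs field in $\End U$ with $\Tr f=0$. There are an even primitive $\psi$ of $f$ and a derivation $\partial$ of $U$ such that $\nabla=\partial-\psi$ preserves $\cE_U$ and kills $a$. In the second case it also kills $b$.
\item $T_a=0$, and hence $\Xi=\Sigma a+H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $\psi$ and $(\eta_x)$ from Lemma \ref{Primitive}, lift each $\eta_x$ to $\fp_x$, and take $\partial$ from \eqref{KS}. Then $a'=\partial a-\psi a$ lies in $H$, and likewise for $b$.

We claim that $a'\in H_0$. This needs proof only in the first case. The map $U\to V/U$ induced by $\partial$ is an element $\eta\in\Sigma$, and $\eta a$ is the image of $a'$. Since $a'$ is orthogonal to $U$, we get $\sigma_\eta=0$. The claim follows from Lemma \ref{Petri}(3).

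The derivations of $\CC$ over $\CC_0$ act on $V$ and preserve $\cE$. By generality, they send $a$ and $b$ to arbitrary elements of $H_0$. Subtracting one of them, we may assume that $\partial a=\psi a$, and in the second case that $\partial b=\psi b$. Then $\partial$ preserves $U$, and $\partial-\psi$ preserves $\cE_U$.

(2) Let $t\in T_a$, and apply (1) to $g\,a\otimes t$. The operator $\nabla$ preserves $g\,a\otimes T$, so $t$ vanishes on $\spn a$ by Lemma \ref{Finite}. In the first case this means that $t=0$. In the second case, if $t\neq0$, then Lemma \ref{Rank} with $a$ and $b$ exchanged gives $\rk a<\rk b$. This is impossible, since both are general.
\end{proof}

\subsection{Reduction to smaller rank}

The subquotient $\overline V=U^\perp/U$ inherits an orthogonal bundle $\overline\cV$ with flags. The bundle $\overline\cE=\cE_{U^\perp}/\cE_U$ is attached to $\overline\cV$ by a subset of the functions $\mu^a$, and this subset again satisfies (P1)--(P3). Bars will denote the objects attached to $\overline\cV$.

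\begin{defin}
The subspace $U$ is \emph{tight} if the map $\Xi\to T$ is zero.
\end{defin}

If $U$ is tight, then $\overline H=\Xi$. Since $\Xi\to H^1(\cE_U)$ is surjective, we get
\begin{equation}\label{Count}
\overline h=h-\chi(\cE_U).
\end{equation}

\begin{lemma}\label{General}
Let $U=\spn a$. Suppose that $(\cV,a)$ lies over a generic point of the closed locus where the section has isotropic span of dimension at most $\rk a$. Then $\overline\cV$ is general.
\end{lemma}

\begin{proof}
Choose an irreducible family of modifications of $\overline\cV$ by local isometries, which contains $\overline\cV$ and is versal there. Using adapted frames, extend these isometries to $V$, so that they act trivially on $U$ and $V/U^\perp$. In the resulting family of modifications of $\cV$, both $\cE_U$ and $a$ are constant. The generic member $(\cV',a)$ lies in the stated locus and specializes to $(\cV,a)$. So the two pairs lie over the same point. Since $\overline{\cV'}$ is general, so is $\overline\cV$.
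\end{proof}

The next two lemmas produce tight subspaces.

\begin{lemma}\label{TightOne}
If $H\neq H_0$ and $a\in H_0$ is general, then $U=\spn a$ is tight.
\end{lemma}

\begin{proof}
By Lemma \ref{Realize} it suffices to show that $\sigma=\sigma_\eta$ is zero for each $\eta\in\Sigma$. Suppose that it is not. Choose $b\in H\setminus H_0$ with $d(b)$ maximal, and let $\bar b$ be its image in $\overline H$. By Lemma \ref{TraceZero},
\begin{equation}\label{First}
\Tr(g\,a\otimes\bar b)=0 .
\end{equation}
The coefficient of $s^2$ in the identity $M(sg\,a\wedge b)=1$ gives
\begin{equation}\label{Second}
\sum_{0\leq i<j<\ell}g_ig_j\,(b_i,b_j)\,a_j\otimes a_i=0 .
\end{equation}

Let $f$ be the Higgs field $u\mapsto g\,\sigma(a,u)\bar b$ in $\Hom(U,\overline V)\subset\fg/\fp$. It has trace zero by \eqref{First}. By Lemmas \ref{Primitive} and \ref{Petri}(1), it has an even primitive $\psi$ in $\fg/\fp$ that is regular everywhere. Then $\psi a\in\Xi=\Sigma a+H$. After subtracting an element of $\Sigma$ from $\psi$, we may assume that $\psi a$ is the image of some $b'\in H$. The skew form on $U$ given by $\psi$ is $\tau$-invariant and kills $a$, so it is zero. Thus $\psi$ takes values in $\overline V$.

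Let $t\in T$ be the functional $u\mapsto(\psi u,\bar b)$. We have
\[
\psi_j=(\psi_0-\tfrac12f_0)+\sum_{0\leq i<j}f_i+\tfrac12f_j .
\]
Substitute this into $\Tr(g\,a\otimes t)$. The three terms contribute zero, by \eqref{First}, by \eqref{Second}, and by $(b,b)=0$ respectively. So $t\in T_a=0$. Therefore, for $m\geq1$,
\[
(b'_0,b_{-m})=\bigl((\psi_0-\psi_{-m})a_0,\bar b_{-m}\bigr)=\sum_{-m<j<0}g_j\,\sigma(a_j,a_0)\,(b_j,b_{-m}).
\]
In other words, $A(b',b)=-A(\sigma a,a)\,A(b,b)$. Since $a$ spans $U$, the series $A(\sigma a,a)$ is non-zero, and it has positive valuation. Proposition \ref{RankOne} now gives $d(b)<d(b')<\infty$, contrary to the choice of $b$.
\end{proof}

\begin{lemma}\label{TightTwo}
Suppose that $H=H_0$, that $h\geq2$, and that $\spn a$ is not tight for general $a\in H$. Then there is a non-zero $b'\in H$ of codimension one such that $\rk b'<\rk a$ and $\spn{b'}$ is tight. Moreover, some section of $\cE/\cE_{\spn a+\spn{b'}}$ is orthogonal to $\spn{b'}$ but not to $\spn a$.
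\end{lemma}

\begin{proof}
Take a general pair $a,b$, and put $U=\spn a+\spn b$. Let $T^+$ be the image of $\Xi\to T$. It is non-zero, because $\spn a$ is not tight. By Lemma \ref{Realize}, $T^+=\{\sigma_\eta a:\eta\in\Sigma\}$.

\emph{Step 1: an operator on $T^+$.} Define $B:T^+\to T^+$ by $B(\sigma_\eta a)=\sigma_\eta b$. Lemma \ref{TraceZero} gives
\begin{equation}\label{Btrace}
\Tr\bigl(g\,(a\otimes Bt-b\otimes t)\bigr)=0 ,
\end{equation}
so $B$ is well defined because $T_a=0$. For $t\in T^+$ the array $(t_i,a_j)$ is skew in $i,j$. Applying this to $Bt$ gives
\begin{equation}\label{Bkernel}
(t_i,b_j)=-((Bt)_j,a_i)=((Bt)_i,a_j).
\end{equation}

\emph{Step 2: even multiplicities.} Let $y$ be $a$ or $b$. For $\eta,\eta'\in\Sigma$, let $\beta_y(\eta,\eta')$ be the pairing of $\eta a\in\Xi$ with $\sigma_{\eta'}y\in T$. We claim that $\beta_y$ is skew.

Use the same letters for lifts of $\eta,\eta'$ to $\fg$, and choose regular local lifts $\eta_x,\eta'_x$. Let $\rho(\zeta,\zeta')$ be the trace to $X$ of the form $(\zeta a,\zeta'y)\vartheta$. It is symmetric in $\zeta,\zeta'$ by Lemma \ref{TraceZero}. Up to a fixed sign, $\beta_y(\eta,\eta')=\sum_x\Res_x\rho(\eta_x,\eta')$. Since $U$ is isotropic, $\rho(\eta_x-\eta,\eta'_x-\eta')=0$. Expanding this identity and summing the residues proves the claim.

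The space $\Sigma a$ maps onto $T^*$. So $\beta_a$ descends to a symplectic form on $T^+$, and the skewness of $\beta_b$ says that $B$ is self-adjoint for it. Hence the kernel of every polynomial in $B$ has even dimension.

\emph{Step 3: there is one eigenvalue.} Let $c$ be an eigenvalue of $B$. By \eqref{Btrace} and \eqref{Bkernel}, the space $\ker(B-c)$ lies in $T_{b-ca}$ and vanishes on $\spn{b-ca}$. Its dimension is at least two. The pair $a,b$ is general, so every element $b-c'a$ has codimension at most one. Lemma \ref{Rank} therefore gives
\[
\rk(b-ca)<\rk a,\qquad\rk(b-ca)<\rk(b-c'a)\quad\text{for all }c'\neq c .
\]
So $c$ is the only eigenvalue. Put $b'=b-ca$ and $B'=B-c$. Since $\rk b'<\rk a$, the codimension of $b'$ is exactly one.

\emph{Step 4: $B'=0$.} Suppose not. By Step 2 there is a plane $\Pi\subset\ker B'^2$ on which $B'$ is injective. For $t\in\Pi$, the field $f=g(a\otimes B't-b'\otimes t)$ has trace zero by \eqref{Btrace}. Choose $\psi$ and $\partial$ for it as in Lemma \ref{Realize}(1), linearly in $t$. Then $\partial c$ is a linear function of $t$, so it vanishes for some $t\neq0$. For this $t$ we have $\nabla a=\nabla b'=0$.

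The functional $B't$ vanishes on $\spn{b'}$, so each $f_j$ preserves $\spn{b'}\otimes K$. Since $\nabla b'_j=(\psi_j-\psi_0)b'_j$, the operator $\nabla$ preserves it too. Subtracting one element of $\End U$ from both $\psi$ and $\partial$, we may assume that each of them preserves it. We can then pass to $U/\spn{b'}$. This space is spanned by the image $\bar a$ of $a$, and $f$ induces $g\,\bar a\otimes B't$ on it. Apply Lemma \ref{Finite}, with the space of elements of $T$ that vanish on $\spn{b'}$. It gives $B't=0$, a contradiction.

\emph{Step 5.} By Step 4 and \eqref{Bkernel}, all of $T^+$ vanishes on $\spn{b'}$. A section of $\cE/\cE_{\spn{b'}}$ maps to $\Xi$, so it is orthogonal to $\spn{b'}$. Thus $\spn{b'}$ is tight. The last assertion holds because $T^+\neq0$.
\end{proof}

\subsection{Completion of the proof of the main theorem}

\begin{proof}[Proof of Proposition \ref{Unstable}]
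We use induction on $N$. If $H_0=0$, or if $H=H_0$ and $h\leq1$, take $U^*=0$. Otherwise let $a\in H_0$ be general.

Suppose that $U=\spn a$ is tight. Then $\overline\cV$ is general by Lemma \ref{General}, and $\overline H=\Sigma a+H$ by Lemma \ref{Realize}. All the $\sigma_\eta$ vanish, so $\Sigma a\subset\overline H_0$ by Lemma \ref{Petri}(3). Hence $\overline H/\overline H_0\cong H/H_0$. By \eqref{Count}, both $h$ and $h_0$ decrease by $\chi(\cE_U)$ when we pass to $\overline\cV$. So we can take $U^*$ to be the preimage of the subspace of $\overline V$ given by induction.

Suppose that $\spn a$ is not tight. Then $H=H_0$ by Lemma \ref{TightOne}, and so $h\geq2$. Put $U=\spn{b'}$, with $b'$ as in Lemma \ref{TightTwo}. The locus where the rank is at most $\rk b'$ is a proper closed subset, and $b'$ has codimension one. So $\overline\cV$ is general by Lemma \ref{General}. Let $\overline U^*\subset\overline V$ be given by induction. If $\overline H=\overline H_0$, then by \eqref{Count} its preimage has the required property.

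It remains to exclude $\overline H\neq\overline H_0$. In that case $\chi(\overline\cE_{\overline U^*})\geq\overline h_0$, while $H^0(\overline\cE_{\overline U^*})\subset\overline H_0$. So these two spaces are equal, and $H^1(\overline\cE_{\overline U^*})=0$. In particular $\spn{\bar a}\subset\overline U^*$, and every section of $\overline\cE/\overline\cE_{\spn{\bar a}}$ is congruent modulo $\overline U^*$ to an element of $\overline H$. Every such section is therefore orthogonal to $\spn{\bar a}$. This contradicts the last assertion of Lemma \ref{TightTwo}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{MainD} and \ref{MainB}]
If $\CB\neq0$, then $\vec\lambda/\ell\in\Delta_4(G)$ by Theorems \ref{LSthm} and \ref{Semistable}.

Conversely, suppose that $\vec\lambda/\ell\in\Delta_4(G)$, and let $\cV$ come from a general point of $\Parbun_G$. By \eqref{SSineq} and Proposition \ref{Basic}(1), we have $\chi(\cE_U)\leq0$ for every isotropic $U$. Proposition \ref{Unstable} then shows that $H_0=0$ or $h\leq1$. Since $h$ is even, $H_0=0$ in both cases. Proposition \ref{Section} gives $\CB\neq0$.
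\end{proof}

We end with two examples which show that the parity hypotheses cannot be dropped.

\begin{examp}\label{ExEven}
Let $N\geq7$ and $\ell=2$, and let $\lambda_1=\lambda_2=\lambda_3$ be the highest root $(1,1,0,\dots,0)$. In terms of orthonormal Clifford generators, the corresponding conjugacy class contains all the elements $\pm\gamma_i\gamma_j\gamma_k\gamma_l$ with distinct indices. It therefore contains $\gamma_1\gamma_2\gamma_3\gamma_4$, $\gamma_3\gamma_4\gamma_5\gamma_6$ and the inverse of their product. So $\vec\lambda/2\in\Delta_3(G)$.

The only tensor invariant, up to a scalar, is $([x,y],z)$. It is non-zero on the $\mathfrak{sl}_2$ of the highest root, where the three spins add up to $3$. By the description of three-point blocks in \cite{Bea}, it is a conformal block only at levels $\ell\geq3$. Thus the value $\ell_0+1$ in Corollary \ref{Threshold} occurs for every $r\geq4$.
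\end{examp}

\begin{examp}
Let $N\geq5$ be odd, and take three copies of the weight $(1,0,\dots,0)$. Their sum is in the root lattice. The doubled weights have the invariant $\operatorname{tr}(xyz)$ on traceless symmetric matrices, so $\vec\lambda/\ell\in\Delta_3(G)$ for large $\ell$. The third tensor power of $\CC^N$ has no invariant. Thus Theorem \ref{MainB} fails when $\sum|\lambda_i|$ is allowed to be odd.
\end{examp}

\end{document}
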